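\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\G}{{\cal G}}

\title{A Short Proof of the Fractional Analogue of Brooks' Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected graph with maximum degree $\Delta$ and no clique
of size $\Delta$. King, Lu, and Peng showed that if $\Delta\geq 4$ and
$G$ is neither $C_8^2$ nor $C_5\boxtimes K_2$, then the fractional
chromatic number $\chi_f(G)$ is at most $\Delta-\frac{2}{67}$. From this
they determined the connected graphs with $\chi_f(G)\geq\Delta$. We give
a short proof of both results which assumes only linear programming
duality. The argument treats all $\Delta\geq 3$ at once and gives
$\chi_f(G)\leq \Delta-\frac{1}{11}$.
\end{abstract}

\section{Introduction}

How many colors does a graph of bounded degree need when large cliques
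are forbidden? Write $\Delta(G)$, $\omega(G)$, and $\chi(G)$ for the
maximum degree, the clique number, and the chromatic number of a finite
simple graph $G$. By Brooks' theorem \cite{brooks}, $\Delta(G)$ colors
suffice if $\Delta(G)\geq 3$ and $\omega(G)\leq\Delta(G)$. Borodin and
Kostochka \cite{bk} conjectured that one more color can be saved if
$\Delta(G)\geq 9$ and $\omega(G)\leq\Delta(G)-1$. Reed \cite{reed}
confirmed this for large degrees, and a recent preprint of Wang
\cite{wang} gives a proof of the whole conjecture. For smaller degrees a
whole color cannot always be saved, but a fraction of a color almost
always can.

A {\it fractional coloring} of $G$ assigns a number $y_I\geq 0$ to each
independent set $I$ so that $\sum_{I\ni v}y_I\geq 1$ for every vertex
$v$. The {\it fractional chromatic number} $\chi_f(G)$ is the least
possible value of $\sum_I y_I$; see \cite{su} for the equivalent
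definition by $b$-fold colorings. Molloy and Reed \cite{mr} proved
$$\chi_f(G)\leq\frac{\omega(G)+\Delta(G)+1}{2}.$$
When $\omega(G)=\Delta(G)-1$, the right side is exactly $\Delta(G)$, and
two graphs are known to attain it. The square $C_8^2$ is obtained from
the cycle $C_8$ by joining the vertices at distance two. The strong
product $C_5\boxtimes K_2$ is obtained from $C_5$ by replacing each
vertex with a $K_2$ and joining consecutive copies completely. Both
appear in the work of Albertson, Bollob\'as, and Tucker \cite{abt} on the
independence ratio. King, Lu, and Peng proved the following
classification.

\begin{theorem}[King, Lu, and Peng \cite{klp}]\label{main}
The connected graphs $G$ with $\chi_f(G)\geq\Delta(G)$ are exactly
\begin{enumerate}
\item the complete graphs,
\item the odd cycles,
\item the connected graphs with $\omega(G)=\Delta(G)$,
\item $C_8^2$ and $C_5\boxtimes K_2$.
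\end{enumerate}
\end{theorem}

The graphs in the first three classes satisfy
$\chi_f(G)\geq\omega(G)\geq\Delta(G)$. Each of the last two graphs has
$2\Delta(G)$ vertices and no independent set of size three, so again
$\chi_f(G)\geq\Delta(G)$. A connected graph outside the list has
$\omega(G)\leq\Delta(G)-1$, which forces $\Delta(G)\geq 3$. Theorem
\ref{main} therefore follows from the next result, which is proved in
\cite{klp} for $\Delta(G)\geq 4$ with $\frac{2}{67}$ in place of
$\frac1{11}$.

\begin{theorem}\label{submain}
Let $G$ be a connected graph other than $C_8^2$ and $C_5\boxtimes K_2$.
If $\Delta(G)\geq 3$ and $\omega(G)\leq\Delta(G)-1$, then
$$\chi_f(G)\leq\Delta(G)-\frac1{11}.$$
\end{theorem}

\noindent{\bf Remark:} The proof in \cite{klp} descends to
$\Delta(G)=4$ by means of independent sets meeting all maximum cliques
\cite{king}, and then combines colorings of $133$ auxiliary graphs. For
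$\Delta(G)=3$ it relies on \cite{hz,lp}. Edwards and King \cite{ek}
improved the constant for $\Delta(G)\geq 6$. Hu and Peng \cite{hp}
obtained $\frac18$ for all $\Delta(G)\geq 4$, using the same descent and
a long analysis of reducible configurations. For $\Delta(G)=3$, the
constant $\frac1{11}$ is due to Ferguson, Kaiser, and Kr\'al' \cite{fkk},
and the optimal constant $\frac15$ to Dvo\v{r}\'ak, Sereni, and Volec
\cite{dsv}. Thus our constant is better than that of \cite{klp}, but it
is not the best known. Our contribution is the proof, which has no
induction on the degree, no reducible configurations, and no appeal to
any of the coloring theorems above.

\medskip

For $k\geq 3$, let $\G_k$ be the class of graphs $G$ with
$\Delta(G)\leq k$ and $\omega(G)\leq k-1$ which have no component
isomorphic to $C_8^2$ if $k=4$, and none isomorphic to
$C_5\boxtimes K_2$ if $k=5$. In each case the excluded graph is
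$k$-regular, so any copy of it would be a component. Hence $\G_k$ is
closed under taking induced subgraphs.

Given positive weights $w$ on the vertices of a graph, put
$w(X)=\sum_{v\in X}w(v)$. If $S$ is an independent set of maximum weight,
then every vertex outside $S$ has a neighbor in $S$. We divide these
vertices into sets $V_1$, $V_2$, and $V_3$, according to whether they
have one, two, or at least three neighbors in $S$. Theorem \ref{submain}
comes from two linear inequalities for the weights of these sets.

\begin{lemma}\label{average}
Every graph $G$ with $\Delta(G)\leq k$ has an induced subgraph $H$,
positive weights $w$ on $V(H)$, and a maximum weight independent set $S$
of $H$ such that $w(V(H))=\chi_f(G)\,w(S)$ and, in $H$,
\begin{equation}\label{eq:first}
w(V_1)+2w(V_2)+3w(V_3)\leq k\,w(S).
\end{equation}
\end{lemma}

\begin{lemma}\label{count}
For every graph in $\G_k$, all positive weights $w$, and every maximum
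weight independent set $S$, we have
\begin{equation}\label{eq:second}
7w(V_1)+3w(V_2)\leq(7k-12)\,w(S).
\end{equation}
\end{lemma}

\noindent{\bf Proof of Theorem \ref{submain}:} Let $k=\Delta(G)$, and
take $H$, $w$, and $S$ from Lemma \ref{average}. Since $G\in\G_k$, we have
$H\in\G_k$. Four times (\ref{eq:first}) plus (\ref{eq:second}) reads
$$11w(V_1)+11w(V_2)+12w(V_3)\leq(11k-12)\,w(S).$$
Hence $\chi_f(G)\,w(S)=w(S)+w(V_1)+w(V_2)+w(V_3)\leq
\left(k-\frac1{11}\right)w(S)$. \hfill$\square$

\medskip

Sorting vertices by their number of neighbors in a maximum independent
set is the method of Fajtlowicz \cite{faj1,faj2}, who proved the
unweighted counterpart of the Molloy--Reed bound and studied its cases of
equality. Lemma \ref{average} carries that method over to fractional
colorings. Charging arguments for exchanges in weighted independent sets
are also familiar from the analysis of local search; see Berman
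\cite{berman}.

Section 2 contains the proof of Lemma \ref{average}. In section 3 we prove
Lemma \ref{count}, apart from one structural statement. That statement is
proved in section 4, where the two sporadic graphs arise.

\section{Proof of Lemma \ref{average}}

We write $\Gamma(v)$ for the set of neighbors of a vertex $v$, and
$\Gamma(X)$ for $\bigcup_{v\in X}\Gamma(v)$.

Let $y$ be an optimal fractional coloring of $G$. By linear programming
duality, there are weights $w\geq 0$ with $w(V(G))=\chi_f(G)$ and
$w(I)\leq 1$ for every independent set $I$. Then
$$\chi_f(G)=\sum_v w(v)\leq\sum_v w(v)\sum_{I\ni v}y_I
=\sum_I y_I\,w(I)\leq\sum_I y_I=\chi_f(G),$$
and both inequalities must be equalities. In other words, $w(I)=1$
whenever $y_I>0$, and $\sum_{I\ni v}y_I=1$ whenever $w(v)>0$.

Let $H$ be induced by the vertices of positive weight. Choose an
independent set $I$ with probability $y_I/\chi_f(G)$, and let
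$S=I\cap V(H)$. Then $S$ is always a maximum weight independent set of
$H$, with $w(S)=1$, and each vertex of $H$ belongs to $S$ with probability
exactly $1/\chi_f(G)$. Taking neighborhoods in $H$, we get
$${\mathbb E}\sum_{v\in V(H)}w(v)\,|\Gamma(v)\cap S|
=\frac{1}{\chi_f(G)}\sum_{v\in V(H)}w(v)\,|\Gamma(v)|\leq k.$$
The sum on the left is at least $w(V_1)+2w(V_2)+3w(V_3)$, so some outcome
$S$ satisfies (\ref{eq:first}). \hfill$\square$

\section{Proof of Lemma \ref{count}}

For the rest of the paper, fix $G\in\G_k$, positive weights $w$, and a
maximum weight independent set $S$. If $T$ is an independent set disjoint
from $S$, then $(S\setminus\Gamma(T))\cup T$ is independent, and so
\begin{equation}\label{eq:exchange}
w(T)\leq w(\Gamma(T)\cap S).
\end{equation}

For $s\in S$, let $P(s)=\Gamma(s)\cap V_1$. These sets partition $V_1$.
By (\ref{eq:exchange}), every independent subset of $P(s)$ has weight at
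most $w(s)$.

The graph induced on $\Gamma(s)$ is $(k-2)$-colorable. To see this, add
isolated vertices until it has exactly $k$ vertices. It has no clique of
size $k-1$, so no single vertex meets all edges of its complement. The
complement therefore contains a triangle or two disjoint edges, and either
one saves two colors. It follows that
$$\delta(s):=(k-2)w(s)-w(P(s))\geq 0.$$
Since $\sum_{s\in S}\delta(s)=(k-2)w(S)-w(V_1)$, inequality
(\ref{eq:second}) is equivalent to
\begin{equation}\label{eq:goal}
w(V_2)\leq\sum_{s\in S}\left(\frac23\,w(s)+\frac73\,\delta(s)\right).
\end{equation}

Put $r(s)=\min\{\delta(s),w(s)\}$, and call $s$ {\it full} if
$\delta(s)<w(s)$. Let $m(s)$ be the number of neighbors of $s$ in $V_2$.
Each vertex of $P(s)$ has weight at most $w(s)$, so
\begin{equation}\label{eq:m}
m(s)\leq k-|P(s)|\leq k-\frac{w(P(s))}{w(s)}=2+\frac{\delta(s)}{w(s)}.
\end{equation}
In particular, $m(s)\leq 2$ if $s$ is full.

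Let $c\in V_2$. Its two neighbors $s,t\in S$ are called its {\it ends}. A
{\it $(c,s)$-substitute} is an independent set $A\subseteq P(s)$ which
contains no neighbor of $c$ and satisfies $w(A)\geq w(s)-r(s)$. Such a
set always exists. Indeed, color $\Gamma(s)$ with $k-2$ colors, and let
$A$ consist of the vertices of $P(s)$ with the color of $c$. The other
$k-3$ colors account for weight at most $(k-3)w(s)$ in $P(s)$. Hence
$w(A)\geq\max\{w(s)-\delta(s),0\}=w(s)-r(s)$.

The idea is to trade $s$ and $t$ for their substitutes, at a cost of at
most $r(s)+r(t)$, and then to insert $c$. Accordingly, define the
{\it surplus} of $c$ by
$$x(c)=w(c)-r(s)-r(t),$$
and call $c$ a {\it link} if $x(c)>0$. A link is {\it at} each of its
ends.

\begin{lemma}\label{link}
Let $c$ be a link with ends $s$ and $t$.
\begin{enumerate}
\item[(a)] We have $x(c)\leq w(s)-r(s)$. In particular, $s$ is full and
there are at most two links at $s$.
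\item[(b)] There is an edge between any $(c,s)$-substitute $A$ and any
$(c,t)$-substitute $B$.
\item[(c)] Suppose there are two links at $s$. Then
$K(s):=P(s)\cup\{s\}$ is a clique of size $k-1$, and
$w(a)\geq w(s)-r(s)$ for all $a\in P(s)$. Every non-neighbor of $c$ in
$K(s)$ is by itself a $(c,s)$-substitute. For any $(c,t)$-substitute $B$,
every vertex of $K(s)$ has a neighbor in $\{c\}\cup B$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof:} Let $B$ be a $(c,t)$-substitute. Applied to
$\{c\}\cup B$, inequality (\ref{eq:exchange}) gives
$w(c)+w(t)-r(t)\leq w(s)+w(t)$, which proves (a). If (b) failed, then
(\ref{eq:exchange}) applied to $\{c\}\cup A\cup B$ would give
$x(c)\leq 0$.

In (c) we have $|P(s)|\leq k-2$, while $w(P(s))>(k-3)w(s)$ because $s$ is
full. Thus $P(s)$ cannot be covered by $k-3$ independent sets, so it is a
clique of size $k-2$. For $a\in P(s)$ we get
$w(a)\geq w(P(s))-(k-3)w(s)=w(s)-r(s)$. A non-neighbor of $c$ in $K(s)$
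lies in $P(s)$, so it is a $(c,s)$-substitute, and by (b) it has a
neighbor in $B$. \hfill$\square$

\medskip

The {\it load} $\ell(s)$ of $s\in S$ is the total surplus of the links at
$s$. We call $s$ {\it overloaded} if $\ell(s)>w(s)$. By Lemma
\ref{link}(a), an overloaded vertex has exactly two links and load at
most $2w(s)$. The next lemma, proved in section 4, shows that overloaded
vertices can be linked to each other in only one way.

\begin{lemma}\label{overloaded}
Suppose both ends $s$ and $t$ of a link $c$ are overloaded. Then there are
a third vertex $u\in S$, a link $d$ with ends $s,u$, and a link $d'$ with
ends $t,u$, such that
$$x(c)+x(d)+x(d')\leq\frac23\bigl(w(s)+w(t)+w(u)\bigr).$$
\end{lemma}

\noindent{\bf Proof of Lemma \ref{count}:} Regard the links as the edges
of a multigraph on the full vertices. Its maximum degree is at most two.
We claim that
\begin{equation}\label{eq:surplus}
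\sum_{c\ \mathrm{link}}x(c)\leq\frac23\sum_{s\ \mathrm{full}}w(s).
\end{equation}
A component in which some link has two overloaded ends is a triangle, and
it satisfies this inequality by Lemma \ref{overloaded}. In the other
components we share the surplus of each link between its ends. If one end
is overloaded, it takes one third and the other end takes two thirds.
Otherwise each end takes one half. An overloaded vertex $s$ receives
$\frac13\ell(s)\leq\frac23w(s)$, and any other vertex $s$ receives at most
$\frac23\ell(s)\leq\frac23w(s)$. This proves (\ref{eq:surplus}).

By the definition of surplus and (\ref{eq:surplus}),
$$w(V_2)=\sum_{s\in S}m(s)r(s)+\sum_{c\in V_2}x(c)
\leq\sum_{s\in S}m(s)r(s)+\frac23\sum_{s\ \mathrm{full}}w(s).$$
A full vertex $s$ contributes at most $2\delta(s)+\frac23w(s)$ to the
right side. Any other $s\in S$ has $w(s)\leq\delta(s)$, and by
(\ref{eq:m}) it contributes
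$$m(s)w(s)\leq 2w(s)+\delta(s)\leq\frac23\,w(s)+\frac73\,\delta(s).$$
Summing over $S$ gives (\ref{eq:goal}). \hfill$\square$

\section{Proof of Lemma \ref{overloaded}}

We need two auxiliary facts. The first is the only place where the
sporadic graphs play a role. Its proof uses the count along a shortest odd
cycle due to Andr\'asfai, Erd\H{o}s, and S\'os \cite{aes}.

\begin{lemma}\label{sporadic}
Every graph $H\in\G_k$ with $2k$ vertices has an independent set of size
three.
\end{lemma}

\noindent{\bf Proof:} Suppose not. Then the complement $F$ of $H$ is
triangle-free and has no independent set of size $k$. Hence $F$ is not
bipartite, and its degrees are at most $k-1$. They are also at least
$(2k-1)-k$, so $F$ is $(k-1)$-regular.

Let $C=v_1v_2\cdots v_g$ be a shortest odd cycle of $F$; it is induced and
$g\geq 5$. No vertex has three neighbors on $C$. Otherwise they would cut
$C$ into three arcs of length at least two, and an odd arc would yield a
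shorter odd cycle. Summing the degrees on $C$, we get
\begin{equation}\label{eq:cycle}
g(k-1)\leq 2\cdot 2k.
\end{equation}
So $g=5$ and $k\leq 5$. Also $k\neq 3$, since a $2$-regular graph on six
vertices contains no $5$-cycle.

Let $k=4$. Each $v_i$ has one neighbor off $C$, so the three vertices off
$C$ span $(9-5)/2=2$ edges and form a path. The middle vertex of this path
has one neighbor on $C$, say $v_1$. Its two end vertices divide
$v_2,\ldots,v_5$ into two non-adjacent pairs, necessarily $\{v_2,v_4\}$
and $\{v_3,v_5\}$. This determines $F$ up to isomorphism. The complement
of $C_8^2$ has every property of $F$ that we have used, so $H\cong C_8^2$,
a contradiction.

Let $k=5$. Now (\ref{eq:cycle}) is an equality, so every vertex has
exactly two neighbors on $C$. The sets
$U_i=\Gamma_F(v_{i-1})\cap\Gamma_F(v_{i+1})$, with $i\in{\mathbb Z}_5$,
therefore partition $V(F)$. As $F$ is triangle-free, every edge joins two
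consecutive sets. The degree of $v_i$ is $|U_{i-1}|+|U_{i+1}|=4$ for every
$i$, so each $U_i$ has two vertices. By regularity, consecutive sets are
completely joined. Thus $H\cong C_5\boxtimes K_2$, a contradiction.
\hfill$\square$

\begin{lemma}\label{rigid}
Let $c$ be a link with ends $s$ and $t$. Suppose that there are two links
at each of $s$ and $t$, and that no other link has the same two ends as
$c$. Then $c$ has exactly one non-neighbor in $K(s)$ and exactly one in
$K(t)$, and these two vertices are adjacent. In particular, $c$ has $2k-4$
neighbors in $K(s)\cup K(t)$.
\end{lemma}

\noindent{\bf Proof:} Each vertex of the $(k-1)$-clique $K(s)$ has at most
two neighbors outside $K(s)$. By Lemma \ref{link}(c), applied to the
second link at $s$, one of them is not in $K(t)$. So each vertex of $K(s)$
has at most one neighbor in $K(t)$, and vice versa. Since $G$ is
$K_k$-free, $c$ has a non-neighbor in each of the two cliques. By parts
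(b) and (c) of Lemma \ref{link}, every non-neighbor of $c$ in $K(s)$ is
adjacent to every non-neighbor of $c$ in $K(t)$. The lemma follows.
\hfill$\square$

\medskip

\noindent{\bf Proof of Lemma \ref{overloaded}:} Let $d$ be the second link
at $s$, and let $d'$ be the second link at $t$.

Suppose first that $d=d'$. The set $K(s)\cup K(t)\cup\{c,d\}$ has $2k$
vertices, so by Lemma \ref{sporadic} it contains an independent set $T$ of
size three. If $T$ met both cliques, its third vertex would be $c$ or $d$,
contrary to parts (b) and (c) of Lemma \ref{link}. By symmetry we may
therefore assume $T=\{c,d,a\}$ with $a\in P(s)$. Now (\ref{eq:exchange})
gives
$$\ell(t)\leq w(c)+w(d)-r(s)\leq w(c)+w(d)+w(a)-w(s)\leq w(t),$$
although $t$ is overloaded.

Hence $d\neq d'$. Let $d$ have ends $s,u$, and let $d'$ have ends $t,u'$.
Then $u,u'\notin\{s,t\}$. Let $a\in P(s)$ and $b\in P(t)$ be the adjacent
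non-neighbors of $c$ given by Lemma \ref{rigid}. Choose a
$(d,u)$-substitute $B$ and a $(d',u')$-substitute $B'$, and put
$$D=\{d\}\cup B,\qquad D'=\{d'\}\cup B'.$$
These sets are independent, and they avoid $K(s)\cup K(t)\cup\{c\}$. We
record two facts.
\begin{enumerate}
\item[(i)] The neighbors of $a$ outside $K(s)$ are $b$ and one vertex of
$D$. The neighbors of $b$ outside $K(t)$ are $a$ and one vertex of $D'$.
\item[(ii)] There is an edge between $\{c,b\}$ and $D$, and an edge
between $\{c,a\}$ and $D'$.
\end{enumerate}
Fact (i) follows from Lemma \ref{link}(c) and the degree bound. For (ii),
if $\{c,b\}\cup D$ were independent, then (\ref{eq:exchange}) would give
$$w(c)+w(d)+\bigl(w(t)-r(t)\bigr)+\bigl(w(u)-r(u)\bigr)
\leq w(s)+w(t)+w(u),$$
and so $\ell(s)\leq w(s)$, a contradiction. The other half of (ii) is
symmetric.

\medskip

\noindent{\bf Case 1:} $u\neq u'$. Here $D$ and $D'$ are disjoint. By (i),
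$b$ has no neighbor in $D$ and $a$ has none in $D'$. By (ii), $c$ then has
a neighbor in each of $D$ and $D'$. Its degree is at least $(2k-4)+2>k$,
which is impossible.

\medskip

\noindent{\bf Case 2:} $u=u'$. Now Lemma \ref{rigid} applies to each of
$c$, $d$, and $d'$. If $k=3$, it shows that the three single vertices
forming $P(s)$, $P(t)$, and $P(u)$ make a triangle in $G$, which is
impossible. So $k\geq 4$ and $2k-4\geq k$. Consequently each of the three
links has all of its neighbors in the two cliques at its ends.

The sets $B$ and $B'$ are nonempty because $u$ is full, so each is a
single vertex by Lemma \ref{rigid}. Write $B=\{z\}$. The link $c$ has no
neighbor in $D$, and $d$ has none in $\{c,b\}$, so (ii) forces $b$ to be
adjacent to $z$. By (i), $z$ is the unique neighbor of $b$ in $D'$. Thus
$B'=\{z\}$, and $b$ is not adjacent to $d'$. By symmetry, $a$ is not
adjacent to $d$.

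It follows that $\{c,d,d'\}$ is independent and has no neighbor among
$a$, $b$, and $z$. Applying (\ref{eq:exchange}) to $\{c,d,d',a\}$, we
obtain
$$x(c)+x(d)+x(d')\leq w(c)+w(d)+w(d')-r(s)\leq w(t)+w(u).$$
With $b$ or $z$ in place of $a$, the same sum of surpluses is at most
$w(s)+w(u)$ and at most $w(s)+w(t)$. The average of these three bounds is
the required inequality. \hfill$\square$

\end{document}
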